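\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Moments of the zeta function along linear forms]
{Moments of the Riemann zeta function along linear forms beyond the convexity barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

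\begin{abstract}
In this paper, we evaluate the mean value of
$\prod_{j\le k}|\zeta(1/2+i\ell_j(\bt))|^2$ with a power saving, where the $\ell_j$ are
integral linear forms in $d\ge2$ variables in general position and the total degree $2k$
is less than $\lfloor 9d/2\rfloor$. For $d\ge6$ this passes the degree $4d$, which
corresponds to the convexity bound. For every $d\geq2$ we also prove an upper bound of
Lindel\"of strength in degree $\lfloor 9d/2\rfloor$. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The evaluation of the moments of the Riemann zeta function is a classical problem of
analytic number theory. Ingham \cite{Ingham} found the asymptotic size of the fourth
moment, and Heath-Brown \cite{HB4} obtained a power saving in the error term. There are
precise conjectures for all higher even moments \cite{CFKRS}, but none of them has been
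proved (see \cite{dFP} for recent work on the sixth). A simple count explains the special
role of the fourth moment. A sharp bound for a moment of degree $n$, over a family of
size $T^d$ at height $T$, corresponds to the bound $T^{d/n+\varepsilon}$ for a single
value. Thus $n=4d$ corresponds to convexity, and every larger degree to subconvexity.
In this paper, we evaluate moments of degree larger than $4d$ in families cut out by
linear forms.

Let $k\ge d\ge2$. We say that linear forms $\ell_1,\dots,\ell_k$ on $\R^d$ are \emph{in
general position} if any $d$ of them are linearly independent. For a convex body
$\Omega\subset\R^d$, put
\[
  \mathcal M(T)=\int_{T\Omega}\ \prod_{j=1}^k|\zeta(1/2+i\ell_j(\bt))|^2\dd\bt .
\]
This is a moment of degree $2k$. It is the archimedean form of the toroidal averages of
Fouvry--Kowalski--Michel, who ask in \cite[\S2]{FKM} for asymptotic formulas in higher
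dimensions and also raise the analogous question for $\zeta(s)$. H\"older's inequality,
together with the fourth and twelfth moments, gives
\begin{equation}\label{eqn:trivial}
  \mathcal M(T)\ll T^{d+\varepsilon}\big(1+T^{(k-2d)/4}\big),\qquad k\le 6d.
\end{equation}
The expected size is $T^d(\log T)^k$, so \eqref{eqn:trivial} loses a power of $T$ as soon
as $2k>4d$. We prove the following asymptotic formula.

\begin{theorem}\label{thm:asymp}
Let $k\ge d\ge2$, and let $\ell_1,\dots,\ell_k$ be linear forms on $\R^d$ with integer
coefficients, in general position. Suppose that $2k<\lfloor 9d/2\rfloor$. Then there is
$\delta>0$, depending on the forms, such that
\[
  \mathcal M(T)=T^d\,\mathcal P(\log T)+O(T^{d-\delta}).
\]
Here $\mathcal P$ is the polynomial of degree $k$ given in \eqref{eqn:poly}. Its leading
coefficient is
\[
  \vol(\Omega)\prod_p\ \sum_{\substack{\mathbf e\in\Z^k\\ e_1\ell_1+\dots+e_k\ell_k=0}}
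  p^{-(|e_1|+\dots+|e_k|)/2}.
\]
\end{theorem}

\begin{remark}
The theorem covers $k\le2d$ for all $d\ge2$. It reaches $k>2d$ exactly when $d\ge6$.
The forms $\ell_j(\bt)=t_1+jt_2+\dots+j^{d-1}t_d$ are in general position. With these,
$(d,k)=(2,4)$ gives the eighth moment along four-term arithmetic progressions, and
$(d,k)=(6,13)$ gives a moment of degree $26$ in six variables. We do not compute
$\delta$.
\end{remark}

The first step is an upper bound. It allows real coefficients and large shifts, and it
passes the degree $4d$ in every dimension $d\ge2$.

\begin{theorem}\label{thm:upper}
Let $k\ge d\ge2$, and let $\ell_1,\dots,\ell_k$ be real linear forms on $\R^d$ in general
position. Let $0<p\le3$ and $kp\le\lfloor 9d/2\rfloor$. Then, uniformly for
$|h_j|\le T$, we have
\[
  \int_{[-T,T]^d}\ \prod_{j=1}^k\big(1+|\zeta(1/2+i\ell_j(\bt)+ih_j)|\big)^p\dd\bt
  \ll T^{d+\varepsilon}.
\]
\end{theorem}

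\begin{remark}
The simplest case is the moment of degree nine
\[
  \int_0^T\!\!\int_0^T|\zeta(1/2+it)\,\zeta(1/2+iu)\,\zeta(1/2+i(t+u))|^3\dd t\dd u
  \ll T^{2+\varepsilon}.
\]
This case can be deduced from Heath-Brown's estimate for double zeta sums \cite{HBlarge}
and his twelfth moment \cite{HB12}. For $d\ge4$ we need a version of the former that can
be applied in many variables at once.
\end{remark}

As far as we know, the earlier unconditional results on such averages all have degree at
most $4d$. The closest one is due to Bettin \cite{Bettin}. He evaluated the average of
$|L(1/2,\chi_1)\cdots L(1/2,\chi_d)L(1/2,\chi_1\cdots\chi_d)|^2$ over characters to a
prime modulus, which is the analogue of $k=d+1$ and has degree $2d+2$. Nordentoft
\cite{Nordentoft} treated other families defined by one relation. In dimension one, there
are the toroidal moments of degrees two and three \cite{FKM,FKMS}, Pliego's mixed moments
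of three zeta factors \cite{Pliego}, and Kovaleva's fourth moment with a large shift
\cite{Kovaleva}. Under the Riemann hypothesis, Curran \cite{Curran} bounded shifted
moments of all degrees.

Our main point is that Heath-Brown's estimate holds for every positive measure whose
Fourier transform is also positive. This class of measures is stable under the operations
that occur when the variables are treated one at a time. We can therefore collect his
saving $\lfloor d/2\rfloor$ times, even though any $d$ of the forms are independent. To
pass from an upper bound to an asymptotic formula, we show that $|\zeta(1/2+it)|^2$ is
close to a short Dirichlet polynomial in the Gowers $U^3$ norm.

\subsection{Sketch of the proof}
Suppose that $d=2m$ is even. Let $W$ be the set of $t\ll T$ with
$|\zeta(1/2+it)|\asymp V$. The hardest case is $V=T^{1/8}$, where the fourth and twelfth
moments both allow $W$ to have measure $T^{1/2}$. Using only $d$ of the conditions
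$\ell_j(\bt)\in W$, we confine $\bt$ to a set of measure $T^{d/2}=T^dV^{-4d}$. Every
further saving of $T^{1/8}$ pays for one more power of $\zeta$.

Take $d$ of the forms as coordinates $(\mathbf x,\mathbf y)\in\R^m\times\R^m$. Detect $m$
further conditions by the weight $V^{-2}|\zeta|^2$, and majorize $|\zeta|^2$ by a positive
definite kernel $K$. The Cauchy--Schwarz inequality separates $\mathbf x$ from
$\mathbf y$ and leaves
\[
  V^{-2m}\int_{W^m}\int_{W^m}\ \prod_{i=1}^mK\big((\mathbf A(\mathbf x-\mathbf x'))_i\big)
  \dd\mathbf x\dd\mathbf x'
\]
for a matrix $\mathbf A$ whose minors are all non-zero. We remove the kernels one by one,
at a cost of $T^{1/8}$ each. Since $V^2=T^{1/4}$, the total saving is $T^{m/8}$. This
gives the degree $4d+m$.

Theorem \ref{thm:upper} lets us cut off the factors of $\mathcal M(T)$ at a small power
of $T$. The integral is then controlled by the $U^3$ norm. By the approximate functional
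equation, we have to bound the $U^3$ norm of
\[
  (AB)^{-1/2}\sum_{\substack{a\asymp A,\ b\asymp B\\(a,b)=1}}(a/b)^{it},\qquad t\asymp T .
\]
If $AB$ is well below $T$, a count of multiplicative relations suffices. If $AB$ is close
to $T$, we use that the $U^3$ norm is invariant under the Fourier transform. The transform
is a bounded function on $\SL(2,\Z)\backslash\SL(2,\R)$, evaluated along a closed
horocycle of length $B^2$. Its norm is small by mixing when $B$ is large, and by the
curvature of the exponential function when $B$ is small.

\subsection{Plan for this paper}
We collect the standard tools in \S\ref{sec:prelim}. In \S\ref{sec:reduction}, both
theorems are reduced to Propositions \ref{prop:upper} and \ref{prop:U3}. The extension of
Heath-Brown's estimate is proved in \S\ref{sec:positivity}, and it is used in
\S\ref{sec:cauchy} to obtain Proposition \ref{prop:upper}. We bound the $U^3$ norms of
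the short and long sums in \S\ref{sec:short} and \S\ref{sec:long}. These bounds are
combined in \S\ref{sec:final} to give Proposition \ref{prop:U3}.

\medskip
\textbf{Notation.}
The parameter $T$ is large. The letter $\varepsilon$ stands for a positive constant that
can be taken as small as we like and may vary from line to line. Implied constants may
depend on $\varepsilon$, the forms, $\Omega$ and any fixed weight function. A quantity is
negligible if it is $O_C(T^{-C})$ for every $C$. We write $e(x)=e^{2\pi ix}$ and
$\widehat F(\xi)=\int F(t)e^{-it\cdot\xi}\dd t$, and similarly for measures. The height of
a positive fraction in lowest terms is $H(a/b)=ab$. Finally,
\[
  \cZ(t)=1+|\zeta(1/2+it)|.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{The zeta function}
By Ingham \cite{Ingham} and Heath-Brown \cite{HB12}, the fourth and twelfth moments of
$\zeta(1/2+it)$ on $[0,T]$ are $O(T^{1+\varepsilon})$ and $O(T^{2+\varepsilon})$. With
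H\"older's inequality, this gives
\begin{equation}\label{eqn:moments}
  \int_{-T}^T\cZ(t)^4\dd t\ll T^{1+\varepsilon},\qquad
  \int_{-T}^T\cZ(t)^{28/5}\dd t\ll T^{6/5+\varepsilon}.
\end{equation}
The approximate functional equation of Hardy and Littlewood
\cite[Chapter IV]{Titchmarsh} implies
\begin{equation}\label{eqn:HL}
  \cZ(t)\ll1+\Big|\sum_{n\le\sqrt{|t|/2\pi}}n^{-1/2-it}\Big|\ll(1+|t|)^{1/4}.
\end{equation}
We also need a smooth formula for the square. For $y>0$, let
\[
  \mathcal W(y)=\frac1{\pi i}\int_{(2)}\zeta(1+2s)\,y^{-s}e^{s^2}\frac{\mathrm ds}{s}.
\]
Moving the contour gives $\mathcal W(y)\ll_Cy^{-C}$ for every $C>0$, and
\begin{equation}\label{eqn:W}
  \mathcal W(y)=\log(1/y)+2\gamma+O(y),
\end{equation}
where $\gamma$ is Euler's constant.

\begin{lemma}\label{lem:AFE}
For $t\ge2$, we have
\[
  |\zeta(1/2+it)|^2=\sum_{\substack{a,b\ge1\\(a,b)=1}}\frac{(a/b)^{it}}{\sqrt{ab}}\,
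  \mathcal W\Big(\frac{2\pi ab}{t}\Big)+O(t^{-1/2+\varepsilon}).
\]
\end{lemma}

\begin{proof}
Apply the argument of \cite[Theorem 5.3]{IK} to $\zeta(s+it)\zeta(s-it)$. The polar terms
are negligible, and we get
\[
  |\zeta(1/2+it)|^2=\frac1{\pi i}\int_{(\varepsilon)}
  \zeta(\tfrac12+s+it)\zeta(\tfrac12+s-it)\,g_t(s)e^{s^2}\frac{\mathrm ds}{s}+O(t^{-1}),
\]
where $g_t$ is a ratio of gamma factors. The range $|\Im s|>\log t$ is negligible. In the
remaining range, Stirling's formula gives $g_t(s)=(t/2\pi)^s+O(t^{-1+\varepsilon})$. By
the convexity bound, this error contributes $O(t^{-1/2+\varepsilon})$. In the main term,
move to $\Re s=2$, expand the two Dirichlet series, and sum over the greatest common
divisor of the two variables.
\end{proof}

\subsection{The Gowers norm}
Put $\Delta_hF(t)=F(t+h)\overline{F(t)}$. For $F\in L^2(\R)$, the norm $\|F\|_{U^3}$ is
defined by
\[
  \|F\|_{U^3}^8=\int_{\R^4}\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}F(t)\dd t\dd\mathbf h
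  =\int_{\R^2}\Big|\int_\R\Delta_{h_1}\Delta_{h_2}F(t)\dd t\Big|^2\dd h_1\dd h_2 .
\]
It is invariant under translation, under complex conjugation and under multiplication by
$e(\xi t)$. If the eight copies of $F$ in the first integral are replaced by eight
different functions, the result is at most the product of their norms in absolute value.
This is the Gowers--Cauchy--Schwarz inequality (see \cite{Gowers,EisnerTao}).

Let $\mathcal A_F(h,\xi)=\int\Delta_hF(t)e(-t\xi)\dd t$. By Plancherel's theorem,
$\|F\|_{U^3}^8=\iint|\mathcal A_F|^4$ and $\iint|\mathcal A_F|^2=\|F\|_2^4$. Moreover
$|\mathcal A_F|\le\|F\|_2^2$, and the unitary Fourier transform rotates $|\mathcal A_F|$
by a right angle. Hence, as in Eisner--Tao \cite{EisnerTao},
\begin{equation}\label{eqn:U3}
  \|F\|_{U^3}\le\|F\|_2,\qquad \|\widehat F\|_{U^3}=\sqrt{2\pi}\,\|F\|_{U^3}.
\end{equation}

\begin{lemma}\label{lem:local}
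Let $g$ be bounded and supported in $[-1,1]$, and let $0<D_1,D_2\le1$. Then
\[
  \|g\|_{U^3}^8\le\frac{16}{D_1D_2}\int_{-D_1}^{D_1}\int_{-D_2}^{D_2}
  \Big|\int_\R\Delta_{h_1}\Delta_{h_2}g(\xi)\dd\xi\Big|^2\dd h_2\dd h_1 .
\]
\end{lemma}

\begin{proof}
Fix $h_2$, and write $\psi(h_1)=|\int\Delta_{h_1}\Delta_{h_2}g|^2$. This function is
continuous, non-negative, positive definite and supported in $[-2,2]$. So its
periodization modulo $4$ has non-negative Fourier coefficients. Keeping only the constant
term, we find
\[
  \frac14\int_\R\psi\le\frac1{D_1^2}\int_0^{D_1}\!\!\int_0^{D_1}\psi(h-h')\dd h\dd h'
  \le\frac1{D_1}\int_{-D_1}^{D_1}\psi .
\]
Now fix $h_1$ and argue in the same way with $h_2$.
\end{proof}

The next lemma is a continuous form of the generalized von Neumann theorem of Gowers
\cite{Gowers} and Green--Tao \cite{GreenTao}.

\begin{lemma}\label{lem:vN}
Let $d\le k\le3d-2$, and let $\ell_1,\dots,\ell_k$ be in general position. Let
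$F\in L^2(\R)$, and let $F_2,\dots,F_k$ be bounded by $1$. For $0<D\le T$, we have
\[
  \int_{T\Omega}F(\ell_1(\bt))\prod_{j=2}^kF_j(\ell_j(\bt))\dd\bt
  \ll T^{d-1/2}\Big(\Big(\frac DT\Big)^{1/2}\|F\|_2
  +\Big(\frac TD\Big)^{3/8}\|F\|_{U^3}\Big).
\]
\end{lemma}

\begin{proof}
Divide $\ell_2,\dots,\ell_k$ into three classes of size at most $d-1$. For $s=1,2,3$,
choose $\mathbf v_s\in\R^d$ with $\ell_1(\mathbf v_s)=1$ on which the forms of the $s$-th
class vanish. In the integrand, replace $\bt$ by $\bt+\sum_sy_s\mathbf v_s$, and average
over $\mathbf y\in[0,D]^3$. The error comes from an $O(D)$-neighbourhood of the boundary
of $T\Omega$, which has measure $O(DT^{d-1})$. By the Cauchy--Schwarz inequality, it is
$O(D^{1/2}T^{d-1}\|F\|_2)$.

The factors in the $s$-th class do not depend on $y_s$. Three applications of the
Cauchy--Schwarz inequality therefore bound the average over $\mathbf y$ by
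$\beta(\ell_1(\bt))^{1/8}$, where
\[
  \beta(u)=D^{-6}\int_{[0,D]^6}\Delta_{y_1'-y_1}\Delta_{y_2'-y_2}\Delta_{y_3'-y_3}
  F(u+y_1+y_2+y_3)\dd\mathbf y\dd\mathbf y'\ \ge0 .
\]
With $\tau(h)=D^{-2}\max(D-|h|,0)$, we have
\[
  \int_\R\beta(u)\dd u=\int_{\R^4}\tau(h_1)\tau(h_2)\tau(h_3)\,
  \Delta_{h_1}\Delta_{h_2}\Delta_{h_3}F(u)\dd u\dd\mathbf h .
\]
The function $\tau$ is an integral of characters $e(h\xi)$ against a positive measure of
mass $\tau(0)=1/D$. Since $e(h_s\xi)=e((u+h_s)\xi)e(-u\xi)$, these characters can be
absorbed into the copies of $F$. So $\int\beta\le D^{-3}\|F\|_{U^3}^8$ by the
Gowers--Cauchy--Schwarz inequality. Finally, H\"older's inequality gives
$\int_{T\Omega}\beta(\ell_1(\bt))^{1/8}\dd\bt\ll T^{d-1/8}(\int\beta)^{1/8}$.
\end{proof}

\subsection{Horocycles}
Let $\cX=\SL(2,\Z)\backslash\SL(2,\R)$, with its invariant probability measure, and put
\[
  n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
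  a_B=\begin{pmatrix}B^{-1}&0\\0&B\end{pmatrix}.
\]
Then
\begin{equation}\label{eqn:comm}
  n(x+u/B^2)\,a_B=n(x)\,a_B\,n(u).
\end{equation}
For a smooth function $\Theta$ on $\cX$, let $\mathcal S(\Theta)$ be the sum of the sup
norms of its derivatives along a fixed basis of the Lie algebra, up to a sufficiently
large absolute order. Write $\Delta_u\Theta(\mathsf g)=\Theta(\mathsf g\,n(u))\overline{\Theta(\mathsf g)}$. The adjoint
action of $n(u)$ is polynomial in $u$, so
$\mathcal S(\Delta_u\Theta)\ll(1+|u|)^{O(1)}\mathcal S(\Theta)^2$.

\begin{lemma}\label{lem:horo}
There is an absolute constant $0<\kappa\le1/4$ with the following properties.
\begin{itemize}
\item[(i)] For $u\in\R$, we have
\[
  \int_\cX\Delta_u\Theta=\Big|\int_\cX\Theta\Big|^2
  +O\big((1+|u|)^{-\kappa}\mathcal S(\Theta)^2\big).
\]
\item[(ii)] For $B\ge1$ and every bounded interval $I$, we have
\[
  \int_I\Theta(n(x)a_B)\dd x=|I|\int_\cX\Theta
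  +O\big((1+|I|)B^{-\kappa}\mathcal S(\Theta)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the polynomial mixing of the horocycle flow; see \cite{Ratner} or
\cite[\S2.4]{KM}. By periodicity, it is enough to prove (ii) for $I\subset[0,1]$. It is
then the effective equidistribution of pieces of closed horocycles; see
\cite[Theorem 1]{Strombergsson}, and also \cite[\S2.4]{KM}.
\end{proof}

\section{Reduction}\label{sec:reduction}

For $Y\ge1$ and $t\ne0$, define the real even functions
\[
  P_Y(t)=\sum_{\substack{r\in\mathbb Q_{>0}\\H(r)\le Y}}\frac{r^{it}}{\sqrt{H(r)}}
  \Big(\log\frac{|t|}{2\pi H(r)}+2\gamma\Big),\qquad
  E_Y(t)=|\zeta(1/2+it)|^2-P_Y(t).
\]
In this section, we deduce the theorems from two propositions.

\begin{proposition}\label{prop:upper}
Let $1\le m\le d/2$, and let $\ell_1,\dots,\ell_{d+m}$ be real linear forms on $\R^d$ in
general position. Put $\cZ_j=\cZ(\ell_j(\bt)+h_j)$, where $|h_j|\le T$. Then
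\[
  \int_{[-T,T]^d}\ \prod_{j\le2m}\cZ_j^{7/2}\prod_{2m<j\le d}\cZ_j^4
  \prod_{d<j\le d+m}\cZ_j^2\dd\bt\ll T^{d+\varepsilon}.
\]
\end{proposition}

\begin{proposition}\label{prop:U3}
There is an absolute constant $\eta>0$ such that, for fixed $w\in C_c^\infty(0,\infty)$
and $1\le Y\le T^{\eta}$, we have
\[
  \|w(\cdot/T)E_Y\|_{U^3}\ll T^{1/2+\varepsilon}Y^{-1/8}.
\]
\end{proposition}

\subsection{The upper bound}
Let $m=\lfloor d/2\rfloor$ and $q=4d+m=\lfloor 9d/2\rfloor$. We have $\cZ\ge1$ and
$q\ge3(d+m)$. By adjoining forms and increasing $p$, we see that it is enough to prove the
bound of Theorem \ref{thm:upper} for $k\ge d+m$ and $p=q/k$. Let $p_1,\dots,p_k$ be the
exponents in Proposition \ref{prop:upper}, followed by zeros. Their sum is $q$. Reading
the indices modulo $k$, we have
\[
  \prod_{j=1}^k\cZ_j^{q/k}=\prod_{i=1}^k\Big(\prod_{j=1}^k\cZ_{i+j}^{p_j}\Big)^{1/k}.
\]
Theorem \ref{thm:upper} now follows from H\"older's inequality and Proposition
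\ref{prop:upper}.

\subsection{Passing to a short polynomial}
Assume the hypotheses of Theorem \ref{thm:asymp}. They imply $k\le3d-2$. Let
$Y=T^\theta$, where $\theta>0$ is fixed and sufficiently small in terms of the forms.

We claim that, for fixed $C$ and any fixed integer $n\geq1$ with $Y^{2n}\le T$,
\begin{equation}\label{eqn:Pmoment}
  \int_{-CT}^{CT}|P_Y(t)|^{2n}\dd t\ll T^{1+\varepsilon}.
\end{equation}
Indeed, $P_Y(t)=Q_1(t)\log|t|+Q_2(t)$, where the $Q_i$ are sums of $r^{it}$ with constant
coefficients. By the divisor bound, $Q_i(t)^n=\sum_{H(r)\le Y^n}c(r)r^{it}$ with
$c(r)\ll T^\varepsilon H(r)^{-1/2}$. The frequencies $\log r$ are $\gg Y^{-2n}$ apart, so
the mean value theorem bounds the $2n$-th moment of $Q_i$ by $T^{1+\varepsilon}$. This
gives \eqref{eqn:Pmoment}, the range $|t|\le1$ being estimated trivially.

Fix $\sigma>0$ with $2(1+\sigma)^2\le\min(3,\lfloor9d/2\rfloor/k)$, and put
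$G=\cZ^2(1+|P_Y|)$. Then $G$ majorizes each of $1$, $|\zeta(1/2+it)|^2$, $|P_Y|$ and
$|E_Y|$. By H\"older's inequality, Theorem \ref{thm:upper} with $p=2(1+\sigma)^2$, and
\eqref{eqn:Pmoment}, we have
\begin{equation}\label{eqn:G}
  \int_{T\Omega}\prod_{j=1}^kG(\ell_j(\bt))^{1+\sigma}\dd\bt\ll T^{d+\varepsilon}.
\end{equation}

Fix an even function $\varrho\in C_c^\infty(\R)$ which equals $1$ on an interval
containing $[-1,1]$ and all the sets $\ell_j(\Omega)$. Put $E=\varrho(\cdot/T)E_Y$. Then
\begin{equation}\label{eqn:E}
  \|E\|_2\ll T^{1/2+\varepsilon},\qquad\|E\|_{U^3}\ll T^{1/2+\varepsilon}Y^{-1/8}.
\end{equation}
The first bound follows from \eqref{eqn:moments} and \eqref{eqn:Pmoment}. For the second,
take $2^J\asymp\sqrt T$ and write
\[
  \varrho(u)=\sum_{0\le i<J}\big(\varrho(2^iu)-\varrho(2^{i+1}u)\big)+\varrho(2^Ju).
\]
Proposition \ref{prop:U3} applies to each term of the sum, on each half-line. The last
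term gives a function with $L^2$ norm $O(T^{1/4+\varepsilon}Y)$, which is acceptable by
\eqref{eqn:U3}.

Now replace the factors of $\mathcal M(T)$ by $P_Y(\ell_j(\bt))$, one after another. After
relabelling, each step makes an error
\[
  \int_{T\Omega}E(\ell_1(\bt))\prod_{j=2}^kF_j(\ell_j(\bt))\dd\bt,\qquad|F_j|\le G.
\]
Let $\Lambda=Y^{1/(28k)}$, and redefine each $F_j$ to be zero where $G>\Lambda$. By
\eqref{eqn:G}, this changes the integral by $O(T^{d+\varepsilon}\Lambda^{-\sigma})$. By
\eqref{eqn:E} and Lemma \ref{lem:vN} with $D=TY^{-1/7}$, the new integral is
$O(T^{d+\varepsilon}\Lambda^kY^{-1/14})$. Hence, for some $\delta>0$,
\begin{equation}\label{eqn:replace}
  \mathcal M(T)=\int_{T\Omega}\prod_{j=1}^kP_Y(\ell_j(\bt))\dd\bt+O(T^{d-\delta}).
\end{equation}

\subsection{The main term}
For $\mathbf r\in\mathbb Q_{>0}^k$, consider the linear form
$\lambda_{\mathbf r}=\sum_j(\log r_j)\ell_j$. The integral in \eqref{eqn:replace} equals
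\[
  T^d\sum_{H(r_1),\dots,H(r_k)\le Y}\ \prod_{j}H(r_j)^{-1/2}
  \int_\Omega e^{iT\lambda_{\mathbf r}(\mathbf u)}
  \prod_j\Big(\log\frac{T|\ell_j(\mathbf u)|}{2\pi H(r_j)}+2\gamma\Big)\dd\mathbf u .
\]
The coefficients of $\lambda_{\mathbf r}$ are logarithms of rational numbers of height at
most $Y^C$, where $C$ depends only on the forms. So $\lambda_{\mathbf r}\ne0$ implies
$\|\lambda_{\mathbf r}\|\gg Y^{-C}$.

Translation by a vector of length $\rho\le1$ changes the function
$1_\Omega\prod_j(\cdots)$ by $O(T^\varepsilon\rho^{1/2})$ in $L^1$. To see this, use the
Cauchy--Schwarz inequality within $O(\rho)$ of $\partial\Omega$ and of the hyperplanes
$\ell_j=0$. Elsewhere, $\log|\ell_j(\mathbf u)|$ changes by
$O(\rho^{1/2}|\ell_j(\mathbf u)|^{-1/2})$. If $\lambda_{\mathbf r}\ne0$, a translation of
length $O(Y^C/T)$ reverses the sign of the exponential. These terms therefore contribute
$O(T^{d-1/2+\varepsilon}Y^{C+k})$ in total.

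We have $\lambda_{\mathbf r}=0$ if and only if, for every prime $p$, the vector
$\mathbf e$ of $p$-adic valuations of $\mathbf r$ satisfies $\sum_je_j\ell_j=0$. A
non-zero vector of this kind has at least $d+1\ge3$ non-zero entries. Thus
\[
  \sum_{\lambda_{\mathbf r}=0}\ \prod_jH(r_j)^{-s}
  =\prod_p\ \sum_{e_1\ell_1+\dots+e_k\ell_k=0}p^{-s(|e_1|+\dots+|e_k|)}
\]
converges for $s>1/3$. So the conditions $H(r_j)\le Y$ can be dropped with an error
$O(T^{d+\varepsilon}Y^{-1/8})$. This proves Theorem \ref{thm:asymp}, with
\begin{equation}\label{eqn:poly}
  \mathcal P(x)=\sum_{\lambda_{\mathbf r}=0}\ \prod_{j=1}^kH(r_j)^{-1/2}
  \int_\Omega\prod_{j=1}^k\Big(x+\log\frac{|\ell_j(\mathbf u)|}{2\pi H(r_j)}
  +2\gamma\Big)\dd\mathbf u .
\end{equation}

\section{Applying positivity}\label{sec:positivity}

We call a finite measure $\nu$ on $\R^m$ \emph{doubly positive} if $\nu\ge0$ and
$\widehat\nu\ge0$. We call a function on $\R$ doubly positive if it is non-negative and
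is the Fourier transform of a finite positive measure. For a doubly positive measure $\nu$
on $\R$, expanding the squares shows that
\begin{equation}\label{eqn:majorant}
  \int\Big|\sum_nc_nn^{-it}\Big|^2\dd\nu(t)\le\int\Big|\sum_nc_n'n^{-it}\Big|^2\dd\nu(t)
\end{equation}
whenever $|c_n|\le c_n'$ and $\sum_nc_n'<\infty$.

Choose $J$ with $\sqrt T\le2^J<2\sqrt T$. Let $\mathcal D$ be the set of intervals
$(u2^j,(u+1)2^j]\subset(0,2^J]$ with integers $u,j\ge0$. The function
\[
  K(t)=K_T(t)=\sum_{I\in\mathcal D}\Big|\sum_{n\in I}n^{-1/2-it}\Big|^2
\]
is doubly positive, and $K\ge1$. For an integer $x\le2^J$, the interval $(0,x]$ is a
disjoint union of at most $J+1$ members of $\mathcal D$. So \eqref{eqn:HL} gives
\begin{equation}\label{eqn:ZK}
  \cZ(t)^2\ll K(t)\log T,\qquad|t|\le2T.
\end{equation}
For $1\le M\le T$, we compare $K$ with the doubly positive function
\[
  K^{(M)}(t)=1+\frac{M^3}{T}+\frac TM\,e^{-|t|}.
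\]
When $\nu$ counts the differences of a well-spaced set, the next lemma is essentially the
estimate of Heath-Brown \cite{HBlarge}. The proof adapts his method, which builds on the
work of Jutila \cite{Jutila}.

\begin{lemma}\label{lem:HB}
Let $\nu$ be a doubly positive measure supported in $[-T,T]$, and let $1\le M\le T$. Then
\[
  \int K\dd\nu\ll T^\varepsilon\int K^{(M)}\dd\nu,
\]
with an implied constant that depends only on $\varepsilon$.
\end{lemma}

\begin{proof}
Put $\nu_1=\nu(\R)$ and $\nu_0=\int e^{-|t|}\dd\nu(t)$. Define
\[
  S(X)=\int\Big|\sum_{n\le X}n^{-1/2-it}\Big|^2\dd\nu(t)
  =\sum_{a,b\le X}\frac{\widehat\nu(\log(a/b))}{\sqrt{ab}},
\]
and write $S=S(2^J)$. Note that $S\ge S(1)=\nu_1$. Every integer lies in at most $J+1$
members of $\mathcal D$. Expanding the squares in $K$, we therefore get
\begin{equation}\label{eqn:KS}
  \int K(t+u)\dd\nu(t)\le(J+1)S,\qquad u\in\R .
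\end{equation}
It is enough to bound $S$, and we do so by means of three inequalities.

First, split the sum over $n\le2^J$ into ranges $2^j\le n<2^{j+1}$, apply the
Cauchy--Schwarz inequality, and remove the common factor of $a$ and $b$. This gives
\[
  S\ll T^\varepsilon\sum_{\substack{a,b\le2^J,\ (a,b)=1\\1/2<a/b<2}}
  \frac{\widehat\nu(\log(a/b))}{\sqrt{ab}}.
\]
The terms with $a,b\le M$ contribute at most $S(M)$ to the last sum. In the other terms
$\sqrt{ab}\gg M$, and the points $\xi_r=\log(a/b)$ lie in $[-1,1]$ and are $\gg1/T$
apart. The measure $\nu$ is unchanged on multiplication by a smooth cutoff at scale $T$.
Since $\widehat\nu\ge0$, it follows that
\[
  \sum_r\widehat\nu(\xi_r)\ll\int_\R\widehat\nu(\xi)\sum_r\frac{T}{(1+T|\xi-\xi_r|)^2}\dd\xi
  \ll T\int_\R\frac{\widehat\nu(\xi)}{1+\xi^2}\dd\xi=\pi T\nu_0 .
\]
Hence
\begin{equation}\label{eqn:step1}
  S\ll T^\varepsilon\big(S(M)+T\nu_0/M\big).
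\end{equation}

Second, the Cauchy--Schwarz inequality, the divisor bound and \eqref{eqn:majorant} give
\begin{equation}\label{eqn:step2}
  S(M)^2\le\nu_1\int\Big|\sum_{n\le M}n^{-1/2-it}\Big|^4\dd\nu(t)
  \ll T^\varepsilon\nu_1S(M^2).
\end{equation}

Third, put $X=M^2$. The weight $e^{-n/X}-e^{-2n}$ is positive, and it is $\gg1$ for
$1\le n\le X$. So \eqref{eqn:majorant} gives $S(X)\ll\int|\Sigma|^2\dd\nu$, where
\[
  \Sigma(t)=\sum_{n\ge1}\frac{e^{-n/X}-e^{-2n}}{n^{1/2+it}}
  =\frac1{2\pi i}\int_{(2)}\zeta(\tfrac12+it+s)\Gamma(s)(X^s-2^{-s})\dd s .
\]
The integrand is regular at $s=0$. We move the contour to $\Re s=0$, passing the pole at
$s=1/2-it$, and obtain
\[
  |\Sigma(t)|^2\ll Xe^{-|t|}+T^\varepsilon\int_\R\cZ(t+u)^2e^{-|u|}\dd u .
\]
For $|t|\le T$, the range $|u|>T$ contributes $O(1)$. In the remaining range we use
\eqref{eqn:ZK} and \eqref{eqn:KS}. This yields
\begin{equation}\label{eqn:step3}
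  S(M^2)\ll M^2\nu_0+T^\varepsilon S .
\end{equation}

Together, \eqref{eqn:step1}--\eqref{eqn:step3} show that
\[
  S\ll T^\varepsilon\big(\sqrt{\nu_1S}+M\sqrt{\nu_1\nu_0}+T\nu_0/M\big).
\]
Since $M\sqrt{\nu_1\nu_0}\le M^3\nu_1/T+T\nu_0/M$, we conclude that
$S\ll T^\varepsilon(\nu_1+M^3\nu_1/T+T\nu_0/M)$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $\nu$ be a doubly positive measure supported in $[-T,T]^m$, and let
$1\le M_1,\dots,M_m\le T$. Then
\[
  \int\prod_{i=1}^mK(x_i)\dd\nu(\mathbf x)\ll_{m,\varepsilon}T^\varepsilon
  \int\prod_{i=1}^mK^{(M_i)}(x_i)\dd\nu(\mathbf x).
\]
\end{lemma}

\begin{proof}
Let $\widehat\mu_2,\dots,\widehat\mu_m$ be doubly positive functions. Let $\nu'$ be the
projection to the first coordinate of the measure
$\prod_{i\ge2}\widehat\mu_i(x_i)\dd\nu(\mathbf x)$. Then $\nu'$ is a positive measure on
$[-T,T]$, and
\[
  \widehat{\nu'}(\xi_1)=\int\widehat\nu(\xi_1,\dots,\xi_m)
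  \dd\mu_2(\xi_2)\cdots\dd\mu_m(\xi_m)\ge0 .
\]
So Lemma \ref{lem:HB} applies to $\nu'$. The same holds for the other coordinates. As $K$
and $K^{(M_i)}$ are all doubly positive, we may replace the $m$ factors in turn.
\end{proof}

\section{Applying Cauchy--Schwarz}\label{sec:cauchy}

We now prove Proposition \ref{prop:upper}. Take the quantities $\ell_j(\bt)+h_j$ with
$j\le d$ as coordinates $(\mathbf x,\mathbf y,\mathbf z)\in\R^m\times\R^m\times\R^{d-2m}$.
The remaining $m$ quantities form the vector
$\mathbf A\mathbf x+\mathbf B\mathbf y+\mathbf c(\mathbf z)$, where $\mathbf c$ is affine
and the matrices $\mathbf A,\mathbf B$ depend only on the forms.

Every square submatrix of $\mathbf A$ or $\mathbf B$ is invertible. Otherwise the forms
belonging to its rows, together with the coordinate forms not belonging to its columns,
would be $d$ linearly dependent forms.

On the cube we have $|\ell_j(\bt)+h_j|\le CT$ for a constant $C$. For a power of two
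$V\geq1$, let
\[
  W(V)=\{|t|\le CT:\ V\le\cZ(t)<2V\}.
\]
By \eqref{eqn:HL}, this set is empty unless $V\ll T^{1/4}$. By \eqref{eqn:moments}, its
measure satisfies
\begin{equation}\label{eqn:level}
  |W(V)|\ll T^\varepsilon\min\big(TV^{-4},\ T^{6/5}V^{-28/5}\big).
\end{equation}

Let $K=K_{T_1}$, where $T_1$ is a sufficiently large constant multiple of $T$, and put
$\mathbf K(\mathbf u)=\prod_{i\le m}K(u_i)$. Apply \eqref{eqn:ZK} to the last $m$ factors,
and split the first $2m$ factors according to the sets $W(V)$. By \eqref{eqn:moments}, the
integral over $\mathbf z$ contributes $T^{d-2m+\varepsilon}$. It therefore suffices to
show that, uniformly in $\mathbf c\in\R^m$,
\begin{equation}\label{eqn:goal}
  \iint\mathbf f(\mathbf x)\,\mathbf g(\mathbf y)\,
  \mathbf K(\mathbf A\mathbf x+\mathbf B\mathbf y+\mathbf c)\dd\mathbf x\dd\mathbf y
  \ll T^{2m+\varepsilon}.
\end{equation}
Here $\mathbf f(\mathbf x)=\prod_if_i(x_i)$ with $f_i=V_i^{7/2}1_{W(V_i)}$, and
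$\mathbf g$ is another function of the same shape.

We can write $\mathbf K(\mathbf u)=\sum_\xi c_\xi e^{-i\xi\cdot\mathbf u}$, a finite sum
with $c_\xi\ge0$. The left side of \eqref{eqn:goal} is at most
\[
  \sum_\xi c_\xi\,|\widehat{\mathbf f}(\mathbf A^{\mathsf T}\xi)|\,
  |\widehat{\mathbf g}(\mathbf B^{\mathsf T}\xi)|
  \le\mathcal Q_{\mathbf A}(\mathbf f)^{1/2}\mathcal Q_{\mathbf B}(\mathbf g)^{1/2},
\]
where
\[
  \mathcal Q_{\mathbf A}(\mathbf f)=\sum_\xi c_\xi|\widehat{\mathbf f}(\mathbf A^{\mathsf T}\xi)|^2
  =\iint\mathbf f(\mathbf x)\mathbf f(\mathbf x')\,
  \mathbf K(\mathbf A(\mathbf x-\mathbf x'))\dd\mathbf x\dd\mathbf x' .
\]
Let $\nu$ be the image of $\mathbf f(\mathbf x)\mathbf f(\mathbf x')\dd\mathbf x\dd\mathbf x'$
under $(\mathbf x,\mathbf x')\mapsto\mathbf A(\mathbf x-\mathbf x')$. It is supported in
$[-T_1,T_1]^m$, and it is doubly positive because
$\widehat\nu(\xi)=|\widehat{\mathbf f}(\mathbf A^{\mathsf T}\xi)|^2$. For any
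$M_i\in[1,T]$, Lemma \ref{lem:tensor} gives
\[
  \mathcal Q_{\mathbf A}(\mathbf f)\ll T^\varepsilon\sum_{I\subset\{1,\dots,m\}}\
  \prod_{i\notin I}\Big(1+\frac{M_i^3}T\Big)\prod_{i\in I}\frac T{M_i}\cdot\mathcal J_I,
\]
where
\[
  \mathcal J_I=\iint\mathbf f(\mathbf x)\mathbf f(\mathbf x')
  \prod_{i\in I}e^{-|(\mathbf A(\mathbf x-\mathbf x'))_i|}\dd\mathbf x\dd\mathbf x' .
\]
Fix $x_i$ and $x_i'$ for $i\notin I$. Since the $I\times I$ submatrix of $\mathbf A$ is
invertible, the product of exponentials has $L^1$ norm $O(1)$ as a function of
$(x_i-x_i')_{i\in I}$. By Young's inequality,
\[
  \mathcal J_I\ll\prod_{i\in I}\|f_i\|_2^2\prod_{i\notin I}\|f_i\|_1^2 .
\]
Summing over $I$, we arrive at
\[
  \mathcal Q_{\mathbf A}(\mathbf f)\ll T^\varepsilon\prod_{i=1}^mV_i^7
  \Big(|W(V_i)|^2+\frac{M_i^3}{T}|W(V_i)|^2+\frac T{M_i}|W(V_i)|\Big).
\]
Take $M_i=T^{1/5}V_i^{7/5}$, which lies in $[1,T]$. Use the first bound in
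\eqref{eqn:level} for the first term, and the second bound for the other two. Each of the
three terms is then $O(T^{2+\varepsilon}V_i^{-7})$. Hence
$\mathcal Q_{\mathbf A}(\mathbf f)\ll T^{2m+\varepsilon}$, and the same holds for
$\mathcal Q_{\mathbf B}(\mathbf g)$. This proves \eqref{eqn:goal}, and with it Proposition
\ref{prop:upper}.

\section{The short sums}\label{sec:short}

We turn to Proposition \ref{prop:U3}. Let $0<\eta\le1/100$ be an absolute constant, to be
fixed in \S\ref{sec:final}. Put $L=T^\eta$, so that $Y\le L$. For $t\asymp T$, Lemma
\ref{lem:AFE} and \eqref{eqn:W} give
\[
  E_Y(t)=\sum_{\substack{(a,b)=1\\ab>Y}}\frac{(a/b)^{it}}{\sqrt{ab}}\,
  \mathcal W\Big(\frac{2\pi ab}t\Big)+O(T^{-1/2+\varepsilon}).
\]
By \eqref{eqn:U3}, the error term contributes $O(T^\varepsilon)$ to the norm in
Proposition \ref{prop:U3}.

Insert smooth partitions of unity that localize $a$ to $[A,2A]$ and $b$ to $[B,2B]$, and
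write $N=AB$. The pieces with $N>TL$ are negligible. In the others, write $\mathcal W$ as
an integral on $\Re s=\varepsilon$, and truncate it at $|\Im s|\le\log T$ with a
negligible error. Up to a factor $T^\varepsilon$, we are left with the norms of functions
\begin{equation}\label{eqn:F}
  F(t)=\frac{w_0(t/T)}{\sqrt N}\sum_{\substack{(a,b)=1\\ab>Y}}
  w_1\Big(\frac aA\Big)w_2\Big(\frac bB\Big)\Big(\frac ab\Big)^{it},\qquad
  \frac Y4\le N\le TL .
\end{equation}
Here $w_1,w_2$ are supported in $[1,2]$, the function $w_0$ is supported in a fixed
compact subset of $(0,\infty)$, and $w_i^{(j)}\ll_j(\log T)^j$. After complex conjugation
if necessary, we may assume $A\ge B\geq 1/2$. There are three cases.

\smallskip
\textbf{Case (a):} $N\le T/L$.

\textbf{Case (b):} $N>T/L$ and $B\le T^{1/100}$.

\textbf{Case (c):} $N>T/L$ and $B>T^{1/100}$.
\smallskip

\begin{lemma}\label{lem:a}
In Case \textup{(a)}, we have $\|F\|_{U^3}\ll T^{1/2+\varepsilon}Y^{-1/8}$.
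\end{lemma}

\begin{proof}
Expand $\|F\|_{U^3}^8$ as a sum over eight fractions $r_\omega=a_\omega/b_\omega$, indexed
by $\omega\in\{0,1\}^3$. Each term is $O(T^4N^{-4})$. Integrating by parts in
$t,h_1,h_2,h_3$, we see that a term is negligible unless
\[
  \sum_\omega(-1)^{|\omega|}\log r_\omega\ll T^{\varepsilon-1},\qquad
  \sum_{\omega:\ \omega_s=1}(-1)^{|\omega|}\log r_\omega\ll T^{\varepsilon-1}
  \quad(s=1,2,3).
\]
In that case the alternating sum over each of the six faces of the cube is
$O(T^{\varepsilon-1})$.

On the face $\omega_3=0$, this says that the integers $a_{000}a_{110}b_{100}b_{010}$ and
$b_{000}b_{110}a_{100}a_{010}$, both of size $N^2$, differ by $O(N^2T^{\varepsilon-1})$.
By the divisor bound, there are $O(T^\varepsilon N^2(1+N^2/T))$ choices for these four
fractions. There are $O(N)$ choices for $r_{001}$. The faces $\omega_2=0$, $\omega_1=0$
and $\omega_3=1$ then determine $\log r_{101}$, $\log r_{011}$ and $\log r_{111}$ to
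within $O(T^{\varepsilon-1})$. The logarithms of distinct fractions are $\gg1/N$ apart, so
this leaves $O(T^\varepsilon)$ choices. Therefore
\[
  \|F\|_{U^3}^8\ll T^{4+\varepsilon}\Big(\frac1N+\frac NT\Big)\ll T^{4+\varepsilon}Y^{-1}.
  \qedhere
\]
\end{proof}

\section{The long sums}\label{sec:long}

In this section $T/L<N\le TL$, so the condition $ab>Y$ in \eqref{eqn:F} holds
automatically. All exponents written $O(1)$ are absolute. In particular, they do not
depend on $\eta$.

\subsection{The Fourier transform}
We use the well-known description of Farey fractions by horocycles (see, for example,
\cite{Marklof}). Put $X=A/B\ge1$. For $\xi\in\R$, write $z=e^\xi$ and $x=Xz$. Then
\[
  f(\xi):=\frac{\sqrt N}{T}\,\widehat F(\xi+\log X)
  =\sum_{(a,b)=1}w_1\Big(\frac aA\Big)w_2\Big(\frac bB\Big)
  \widehat w_0\Big(T\log\frac{bx}a\Big).
\]
Define functions on $\R^2$ and on $\cX$ by
\[
  \varphi_z(v_1,v_2)=w_1(zv_1)\,w_2(v_1)\,\widehat w_0\Big(\frac{Tv_2}{Nzv_1}\Big),\qquad
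  \Psi_z(\mathsf g)=\sum_{\mathbf v\in\Z^2\text{ primitive}}\varphi_z(\mathbf v\mathsf g).
\]
They vanish unless $1/2\le z\le2$.

A unimodular lattice has $O(R^2)$ primitive vectors of length at most $R$, uniformly for
$R\ge1$. Indeed, the angle between two distinct such vectors is $\gg R^{-2}$. Lie
derivatives act on $\varphi_z$ through the operators $v_i\,\partial/\partial v_j$. After a
bounded number of these operators and of derivatives in $z$, the function $\varphi_z$ is
$O(L^{O(1)}(1+|\mathbf v|)^{-3})$. Hence
\begin{equation}\label{eqn:Psi}
  \mathcal S(\Psi_z)+\mathcal S(\partial_z\Psi_z)\ll L^{O(1)}.
\end{equation}
Since $w_0(0)=0$, we have $\int\varphi_z(v_1,v_2)\dd v_2=0$ for every $v_1$. Siegel's mean
value formula \cite{Siegel} therefore gives
\begin{equation}\label{eqn:mean}
  \int_\cX\Psi_z=\frac1{\zeta(2)}\int_{\R^2}\varphi_z=0 .
\end{equation}

Let
\[
  g(\xi)=\Psi_z(n(Xz)a_B),\qquad z=e^\xi .
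\]
This function is supported in $[-1,1]$. We compare it with $f$. For $|\xi|>1$, we have
$f(\xi)\ll_C(T|\xi|)^{-C}$. For $|\xi|\le1$, put
\[
  (v_1,v_2)=(b,-a)\,n(x)a_B=\big(b/B,\ B(bx-a)\big).
\]
Then
\[
  \frac aA=zv_1-\frac{v_2}N,\qquad T\log\frac{bx}a=-T\log\Big(1-\frac{v_2}{Nzv_1}\Big).
\]
In both $f$ and $g$, the terms with $|v_2|>L^2$ are negligible in total. There are
$O(L^4)$ other terms, and for each of them the two summands differ by $O(L^{O(1)}/T)$.
Thus $\|f-g\|_2\ll L^{O(1)}/T$. By \eqref{eqn:U3}, we obtain
\begin{equation}\label{eqn:Fg}
  \|F\|_{U^3}\ll T^{1/2}L^{O(1)}\big(\|g\|_{U^3}+T^{-1}\big).
\end{equation}

\subsection{Case (b)}
The function $x\mapsto\Psi_z(n(x)a_B)$ has period $1$. Its mean is
\[
  \sum_{b\ge1}\ \sum_{\substack{a\bmod b\\(a,b)=1}}\int_\R
  \varphi_z\big(b/B,B(bx-a)\big)\dd x=0 .
\]
By \eqref{eqn:comm} and \eqref{eqn:Psi}, its Fourier coefficients $c_n(z)$ satisfy
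$|c_n(z)|+|c_n'(z)|\ll L^{O(1)}B^4n^{-2}$. We have
\[
  g(\xi)=\sum_{n\ne0}c_n(e^\xi)\,e(nXe^\xi).
\]

Suppose that $c(\xi)$ is supported in $[-1,1]$, with $|c|,|c'|\le1$, and let
$\lambda\ne0$. Applying $\Delta_{h_1}\Delta_{h_2}$ to $c(\xi)e(\lambda e^\xi)$ produces
the phase $\lambda(e^{h_1}-1)(e^{h_2}-1)e^\xi$. One integration by parts gives
\[
  \|c(\xi)e(\lambda e^\xi)\|_{U^3}^8\ll\int_{-2}^2\!\int_{-2}^2
  \min\big(1,|\lambda h_1h_2|^{-2}\big)\dd h_1\dd h_2\ll|\lambda|^{-1/2}.
\]
Since $X=N/B^2$ and $B\le T^{1/100}$, summing over $n$ yields
\begin{equation}\label{eqn:b}
  \|g\|_{U^3}\ll L^{O(1)}B^4X^{-1/16}\ll L^{O(1)}T^{-1/80}.
\end{equation}

\subsection{Case (c)}
Here we combine short differences with equidistribution and mixing, an idea taken from
Venkatesh \cite[\S3]{Venkatesh}. Let $1\le R_1\le R_2\le B^{1/4}$. Lemma \ref{lem:local},
with $D_i=R_i/N$, gives
\begin{equation}\label{eqn:c1}
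  \|g\|_{U^3}^8\ll\frac1{R_1R_2}\int_{-R_1}^{R_1}\int_{-R_2}^{R_2}
  |\mathcal I(s_1,s_2)|^2\dd s_2\dd s_1,
\end{equation}
where $\mathcal I(s_1,s_2)=\int\Delta_{s_1/N}\Delta_{s_2/N}\,g(\xi)\dd\xi$.

Let $|\xi|\le1$ and $|s|\le2R_2$. Replacing $\xi$ by $\xi+s/N$ changes $z$ by
$O(R_2/N)$. It changes $B^2x=Nz$ by $zs+O(R_2^2/N)$. As $N\ge B^2$, we see from
\eqref{eqn:comm} and \eqref{eqn:Psi} that
\[
  g(\xi+s/N)=\Psi_z\big(n(Xz)a_B\,n(zs)\big)+O(L^{O(1)}B^{-1}).
\]
Put $\Theta_z=\Delta_{zs_2}\Delta_{zs_1}\Psi_z$. Then
\[
  \mathcal I(s_1,s_2)=\int_{1/2}^2\Theta_z(n(Xz)a_B)\frac{\mathrm dz}z+O(L^{O(1)}B^{-1}),
\]
and $\mathcal S(\Theta_z)+\|\partial_z\Theta_z\|_\infty\ll(LR_2)^{O(1)}$.

Divide $[1/2,2]$ into intervals of length $\asymp B^{-\kappa/2}$. On each of them, replace
the function $\Theta_z/z$ by its value at a fixed $z$, and apply Lemma \ref{lem:horo} (ii)
in the variable $x=Xz$. Since $X\ge1$, each interval gives an error
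$O((LR_2)^{O(1)}B^{-\kappa})$. Hence
\[
  \mathcal I(s_1,s_2)=\int_{1/2}^2\Big(\int_\cX\Theta_z\Big)\frac{\mathrm dz}z
  +O\big((LR_2)^{O(1)}B^{-\kappa/2}\big).
\]
Next we apply Lemma \ref{lem:horo} (i), first to $\Delta_{zs_1}\Psi_z$ and then to
$\Psi_z$. In view of \eqref{eqn:mean}, this gives
\begin{align*}
  \int_\cX\Theta_z&=\Big|\int_\cX\Delta_{zs_1}\Psi_z\Big|^2
  +O\big((LR_1)^{O(1)}(1+|s_2|)^{-\kappa}\big)\\
  &\ll L^{O(1)}(1+|s_1|)^{-\kappa}+(LR_1)^{O(1)}(1+|s_2|)^{-\kappa}.
\end{align*}
Inserting these estimates in \eqref{eqn:c1}, we find an absolute constant $C_0\ge1$ such
that
\[
  \|g\|_{U^3}^8\ll L^{C_0}\big(R_1^{-\kappa}+R_1^{C_0}R_2^{-\kappa}+R_2^{C_0}B^{-\kappa}\big).
\]
Choose $R_2=B^{\kappa/(2C_0)}$ and $R_1=R_2^{\kappa/(2C_0)}$. Since $B>T^{1/100}$, we get
\begin{equation}\label{eqn:c}
  \|g\|_{U^3}\ll L^{O(1)}T^{-c_0}
\end{equation}
for an absolute constant $c_0>0$.

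\section{Proof of Proposition \ref{prop:U3}}\label{sec:final}

Lemma \ref{lem:a} and the bounds \eqref{eqn:Fg}, \eqref{eqn:b} and \eqref{eqn:c} cover all
the functions \eqref{eqn:F}. They show that
\[
  \|w(\cdot/T)E_Y\|_{U^3}\ll T^{1/2+\varepsilon}\big(Y^{-1/8}+L^{C_1}T^{-c_1}\big),
\]
where $C_1,c_1>0$ are absolute constants that do not depend on $\eta$. We now take
\[
  \eta=\min\Big(\frac1{100},\frac{c_1}{C_1+1}\Big).
\]
Then $L^{C_1}T^{-c_1}\le L^{-1}\le Y^{-1/8}$, and Proposition \ref{prop:U3} follows. By
\S\ref{sec:reduction}, the proof of Theorem \ref{thm:asymp} is complete.

\end{document}
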